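\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\jcb}{\operatorname{J}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\bM}{\mathbb M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}

\title[A short proof of the formula for strict closure]{A short proof of Isobe's formula for strict closure of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a one-dimensional Cohen-Macaulay semi-local ring all of whose maximal ideals have height one. Isobe described the strict closure $R^*$ by means of the successive blow-ups of Jacobson radicals. We give a short proof of his formula, based on dividing a minimal presentation matrix by a single element. His criterion for the finite generation of $R^*$ is also proved. Neither proof uses the theory of Arf rings.
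\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the strict closure
$$R^*_S=\{x\in S\mid x\otimes 1=1\otimes x\ \text{ in } S\otimes_RS\}$$
of a commutative ring $R$ in an extension ring $S$. It is written $R^*$ when $S$ is the integral closure $\overline R$ of $R$ in its total ring of fractions. J. Lipman \cite{L} defined it in connection with a conjecture of O. Zariski, according to which the equality $R=R^*$ characterizes Arf rings in dimension one. The conjecture was proved for rings containing a field in \cite[Proposition 4.5, Theorem 4.6]{L}, and without that restriction in \cite[Theorem 4.4]{C}. Criteria for strict closedness and upper bounds for $R^*_S$ were found in \cite{EG, EGI}. R. Isobe \cite{I1} then computed $R^*$ in dimension one, with no finiteness assumption on $\overline R$.

Our main aim is to simplify the proof of this last result. Let $R$ be a Cohen-Macaulay semi-local ring such that $\dim R_M=1$ for all $M\in\Max R$. Starting from $R_0=R$, let $\m_n$ be the Jacobson radical of $R_n$, and let
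$$R_{n+1}=\bigcup_{r\ge 0}\,[\m_n^r:\m_n^r]$$
be the blow-up of $R_n$ at $\m_n$. Put $R_{(0)}=R$ and
$$R_{(n)}=R+\m_0R_1+\m_0\m_1R_2+\cdots+\m_0\cdots\m_{n-1}R_n\qquad(n\ge1).$$

\begin{thm}[{\cite[Theorem 3.2]{I1}}]\label{main}
We have $R^*_{R_n}=R_{(n)}$ for all $n\ge0$, and $R^*=\bigcup_{n\ge0}R_{(n)}$.
\end{thm}

The proof in \cite{I1} rests on the structure of the rings $R_{(n)}$. It determines their maximal ideals and blow-ups, and shows that $\m_0\cdots\m_n$ is integrally closed in $R_{(n)}$. Two further inductions then give the two inclusions. One uses \cite[Proposition 2.2]{EGI} and the key lemma \cite[Lemma 4.3]{C} in the solution of Zariski's conjecture. The other uses an enlargement of the residue field and principal reductions.

We need none of these steps. Instead we prove directly that
$$R^*_S=R+\m_0\,[R_1]^*_S\qquad\text{whenever }R_1\subseteq S\subseteq\overline R$$
(Theorem \ref{step}). Each inclusion is one short computation, and Theorem \ref{main} follows by iteration.

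Several ingredients come from earlier work. Passing along the tower of blow-ups is the method of \cite{L, C, I1}, and the corresponding recursion for the rings $R_{(n)}$ is noted in \cite{I1}. Presentation matrices were applied to strict closures in \cite[Theorem 2.1]{EG} and \cite[Theorem 2.6]{EGI}. Writing an element of $R^*_S$ as a product of a row, a matrix and a column is the zigzag description of P. Mazet, L. Silver and J. R. Isbell \cite{M, Si, Is}. The tensor identity we use is a variant of Zariski's computation in \cite[Proposition 4.5]{L}, which also appears in \cite{I1}. We add two observations. A zigzag coming from a \emph{minimal} presentation can be divided by a generator of $\m_0R_1$, and a symmetric form of Zariski's computation does not require this generator to lie in $R$.

Our second aim is to give a proof of the other theorem of \cite{I1}.

\begin{thm}[{\cite[Theorem 4.2]{I1}}]\label{finite}
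Let $R$ be as above, and let $\widehat R$ be its $\m_0$-adic completion. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $R^*$ is module-finite over $R$.
\item The nilradical of $\widehat R$ has square zero.
\item $(P\widehat R_P)^2=(0)$ for all $P\in\Min\widehat R$.
\end{enumerate}
\end{thm}

Here our contribution is smaller. The implication $(1)\Rightarrow(2)$ is proved essentially as in \cite{I1}. For $(2)\Rightarrow(1)$ we follow Isobe's later argument \cite[Theorem 2.4]{I2}, replacing its appeal to \cite[Theorem 2.1]{EG} by a comparison of two ring homomorphisms.

Section \ref{sec2} collects the standard facts we use. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{finite} in Section \ref{sec4}.

All rings are commutative, and $R$, $R_n$, $\m_n$ keep the meaning given above. For a ring $A$, we write $\jcb(A)$ for its Jacobson radical and $\rmQ(A)$ for its total ring of fractions. Colons and products of submodules of $\rmQ(A)$ are formed in $\rmQ(A)$, and $\ell_A$ denotes length.

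\section{Strict closure of rings and blow-ups}\label{sec2}

Let $A\subseteq S$ be any extension of rings. The ring $A^*_S$ is the kernel of the $A$-linear map $S\to S\otimes_AS$, $x\mapsto x\otimes1-1\otimes x$. This has two immediate consequences.
\begin{enumerate}[(a)]
\item If $A'$ is a flat $A$-algebra, for instance a localization, then $A^*_S\otimes_AA'=[A']^*_{S\otimes_AA'}$.
\item If $S$ is a directed union of $A$-subalgebras $S_\lambda$, then $A^*_S=\bigcup_\lambda A^*_{S_\lambda}$, because $S\otimes_AS=\varinjlim\,(S_\lambda\otimes_AS_\lambda)$.
\end{enumerate}
We also recall the following consequence of lying over.
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item If $S$ is integral over $A$, then $A\cap\jcb(S)=\jcb(A)$, and hence $A\cap\jcb(A)S=\jcb(A)$.
\end{enumerate}

The next lemma is the easy half of the zigzag description.

\begin{lem}[cf. \cite{M, Si, Is}]\label{zigzag}
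Let $\bM=(m_{ij})$ be a $p\times q$ matrix over $A$, let $\bff=(f_i)\in S^p$ be a row, and let $\bg=(g_j)\in S^q$ be a column. If $\bff\bM$ and $\bM\bg$ have entries in $A$, then $x=\bff\bM\bg$ belongs to $A^*_S$.
\end{lem}

\begin{proof}
In $S\otimes_AS$ we have
$$x\otimes1=\sum_if_i\otimes(\bM\bg)_i=\sum_{i,j}f_im_{ij}\otimes g_j=\sum_j(\bff\bM)_j\otimes g_j=1\otimes x.\qedhere$$
\end{proof}

We turn to blow-ups. Their basic property, stated next, is the only result we quote in proving Theorem \ref{main}.

\begin{prop}[{\cite[Proposition 1.1]{L}}]\label{blowup}
The ring $R_1$ is module-finite over $R$, it equals $\m_0^r:\m_0^r$ for all large $r$, and $\m_0R_1=\alpha_0R_1$ for some non-zerodivisor $\alpha_0$ of $R_1$.
\end{prop}

Thus $R_1$ is a one-dimensional Noetherian semi-local ring whose Jacobson radical contains a non-zerodivisor, so it satisfies our hypotheses on $R$. The same then holds for every $R_n$, and we write $\m_nR_{n+1}=\alpha_nR_{n+1}$.

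The following fact is also known, and is quoted in \cite{I1} from the proof of \cite[Theorem 4.6]{L}. We include an argument for completeness.

\begin{lem}\label{union}
$\overline R=\bigcup_{n\ge0}R_n$.
\end{lem}

\begin{proof}
Put $C=\bigcup_nR_n$. Given $x\in\overline R$, choose a non-zerodivisor $a\in\m_0$ with $ax\in R$. As $R_n/R$ has finite length, $\ell_R(R_n/aR_n)=\ell_R(R/aR)$ for all $n$. Hence $C/aC=\varinjlim R_n/aR_n$ has finite length. By (c), the ideals $\m_nC\supseteq aC$ form an ascending chain with union $\jcb(C)$, so $\jcb(C)=\m_nC=\alpha_nC$ for some $n$. Since $C/aC$ is Artinian, $\alpha_n^k\in aC$ for some $k$, and then $\alpha_n^kx\in C$. If $k>0$, this element lies in $C\cap\jcb(\overline R)=\alpha_nC$, so $\alpha_n^{k-1}x\in C$. Repeating this, we get $x\in C$.
\end{proof}

\section{Construction of $R^*$}\label{sec3}

We first determine how the strict closure changes under one blow-up.

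\begin{thm}\label{step}
For every ring $S$ with $R_1\subseteq S\subseteq\overline R$, we have
$$R^*_S=R+\m_0\,[R_1]^*_S.$$
\end{thm}

\begin{proof}
Write $\m=\m_0$ and $\alpha=\alpha_0$. Since $[R_1]^*_S$ is an $R_1$-module, $\m[R_1]^*_S=\alpha[R_1]^*_S$.

$(\subseteq)$ By (b), we may assume that $S$ is module-finite over $R$. All we shall use about $R_1$ is that $\m R_1=\alpha R_1$ with $\alpha$ a non-zerodivisor of $S$. So by (a) we may localize and assume that $(R,\m)$ is local. Take a minimal free presentation
$$R^q\xrightarrow{\ \bM\ }R^p\longrightarrow S/R\longrightarrow0,$$
and lift the $p$ generators of $S/R$ to a row $\bff\in S^p$. Then $\bM$ has entries in $\m$, and $\bff\bM$ has entries in $R$.

Let $x\in R^*_S$, and write $x=c+\bff\ba$ with $c\in R$ and a column $\ba\in R^p$. In
$$(S/R)\otimes_RS\cong S^p/\bM S^q,$$
the class of $\ba$ corresponds to $\overline x\otimes1=\overline1\otimes x=0$. Hence $\ba=\bM\bg$ for some $\bg\in S^q$. Now all entries of $\bM$, $\bff\bM$ and $\bM\bg$ lie in
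$$R\cap\m S=\m\subseteq\alpha R_1.$$
Therefore Lemma \ref{zigzag} applies to the matrix $\alpha^{-1}\bM$ over $R_1$, and
$$x=c+\alpha\cdot\bff(\alpha^{-1}\bM)\bg\in R+\alpha[R_1]^*_S.$$

$(\supseteq)$ Put $U=\alpha^{-1}\m\subseteq R_1$. By Proposition \ref{blowup} there is $r\ge1$ with $\m^r=\m^rR_1=\alpha^rR_1$, that is, $U^r=R_1$. Let $K$ be the annihilator of $\m$ in the ring $S\otimes_RS$. For $u,v,w\in U$, the elements $\alpha w$ and $\alpha u$ lie in $R$, so
$$(\alpha w)(u\otimes v)=(\alpha u)w\otimes v=w\otimes\alpha uv.$$
The last term is symmetric in $u$ and $v$, and $\alpha w$ is an arbitrary element of $\m$. Hence
$$u\otimes v\equiv v\otimes u\pmod K\qquad\text{for all }u,v\in U.$$
Multiplying $r$ such congruences and taking sums, we obtain the same congruence for all $u,v\in U^r=R_1$. In particular, $b\otimes1-1\otimes b\in K$ for all $b\in R_1$. These elements generate the kernel of $S\otimes_RS\to S\otimes_{R_1}S$ as an ideal. So every $z\in[R_1]^*_S$ satisfies $z\otimes1-1\otimes z\in K$, which means that $\m z\subseteq R^*_S$.
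\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$. Theorem \ref{step}, applied to $R_i$ with $S=R_n$, gives
$$[R_i]^*_{R_n}=R_i+\m_i[R_{i+1}]^*_{R_n}\qquad(0\le i<n).$$
Since $[R_n]^*_{R_n}=R_n$, successive substitution yields $R^*_{R_n}=R_{(n)}$. By Lemma \ref{union} and (b), $R^*=\bigcup_nR^*_{R_n}=\bigcup_nR_{(n)}$.
\end{proof}

The same recursion identifies the strictly closed rings.

\begin{cor}\label{closed}
$R=R^*$ if and only if $\m_nR_{n+1}=\m_n$ for all $n\ge0$.
\end{cor}

\begin{proof}
If $\m_nR_{n+1}=\m_n$, then $R_{(n+1)}=R_{(n)}$. So the condition is sufficient by Theorem \ref{main}. Conversely, let $R=R^*$. Theorem \ref{step} with $S=\overline R$ gives
$$\alpha_0[R_1]^*=\m_0[R_1]^*\subseteq R\cap\m_0\overline R=\m_0\subseteq\alpha_0R_1.$$
Hence $\m_0R_1=\m_0$ and $[R_1]^*=R_1$, and we may repeat the argument with $R_1$.
\end{proof}

The condition in Corollary \ref{closed} says that every $\m_n$ is a stable ideal of $R_n$, which characterizes Arf rings by \cite[Theorem 2.2]{L}. Thus we also recover the solution \cite[Theorem 4.4]{C} of Zariski's conjecture.

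We end the section with a ring for which $\alpha_0$ cannot be chosen in $R$. This is the situation handled in \cite{I1} by enlarging the residue field.

\begin{ex}
Let $k=\mathbb F_2$, $V=k[[t]]$ and $R=k[[X,Y]]/(XY(X+Y))$. Embed $R$ in $\overline R=V^3$ by $X\mapsto(t,0,t)$ and $Y\mapsto(0,t,t)$. Then $\m_0^2=t^2V^3$, so $R_1=V^3$ and $\m_0R_1=tV^3$. Modulo $t^2V^3$, the nonzero elements of $\m_0$ are $(t,0,t)$, $(0,t,t)$ and $(t,t,0)$. Hence no element of $\m_0$ generates $\m_0R_1$. Theorem \ref{main} gives $R^*=R+tV^3=k+tV^3$.
\end{ex}

\section{Finite generation of $R^*$}\label{sec4}

The following proposition holds in any dimension. Part (1) is \cite[Proposition 4.1]{I1}, and the ring $C$ in the proof of (2) is the one used in \cite[Theorem 2.4]{I2}.

\begin{prop}\label{nil}
Let $A$ be a Noetherian ring, and let $N$ be the nilradical of $\rmQ(A)$, so that $N\subseteq\overline A$.
\begin{enumerate}[$(1)$]
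\item If $A^*$ is module-finite over $A$ and $\jcb(A)$ contains a non-zerodivisor, then $N^2=(0)$.
\item If $N^2=(0)$ and $\overline A/N$ is module-finite over $A$, then so is $A^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $y,z\in N$, choose a non-zerodivisor $a\in A$ with $ay,az\in A$. The elements $y/a$ and $z/a$ are nilpotent, so they lie in $\overline A$. Lemma \ref{zigzag} gives $yz=(y/a)\,a^2\,(z/a)\in A^*$. Thus $N^2\subseteq A^*$, and $N^2$ is a finitely generated $A$-module. As an ideal of $\rmQ(A)$, it satisfies $N^2=bN^2$ for a non-zerodivisor $b\in\jcb(A)$. By Nakayama's lemma, $N^2=(0)$.

(2) Adjoining to $A$ lifts of generators of $\overline A/N$, we get a module-finite $A$-subalgebra $C$ with $\overline A=C+N$. Since $N^2=(0)$, $I=C\cap N$ is an ideal of $\overline A$. Consider the projection $\pi:\overline A\to\overline A/I$ and the $A$-algebra map
$$\varphi:\overline A\longrightarrow\overline A/N\cong C/I\subseteq\overline A/I.$$
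Let $x\in A^*$, and write $x=c+y$ with $c\in C$ and $y\in N$. Applying $s\otimes t\mapsto\pi(s)\varphi(t)$ to $x\otimes1=1\otimes x$, we get $\pi(x)=\varphi(x)=\pi(c)$. Hence $y\in I$ and $x\in C$. So $A^*\subseteq C$, and $A^*$ is module-finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We first pass to the completion, as in \cite[Lemma 4.3]{I1}. The ring $\widehat R$ satisfies our hypotheses on $R$, and $\rmQ(\widehat R)=\rmQ(R)\otimes_R\widehat R$. The ring $R_n\otimes_R\widehat R$ is the completion of $R_n$, so its Jacobson radical is $\m_n\otimes_R\widehat R$. Colons by finitely generated ideals commute with flat base change, and so $[\widehat R]_n=R_n\otimes_R\widehat R$ by induction on $n$. By Lemma \ref{union}, the integral closure of $\widehat R$ is $\overline R\otimes_R\widehat R$. Then (a) gives $[\widehat R]^*=R^*\otimes_R\widehat R$. By faithful flatness, we may therefore assume that $R=\widehat R$.

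The nilradical of $\rmQ(R)=\prod_{P\in\Min R}R_P$ is
$$N=\sqrt{(0)}\,\rmQ(R)=\prod_{P\in\Min R}PR_P,$$
so each of (2) and (3) says that $N^2=(0)$. Moreover, $\overline R/N$ embeds in $\prod_{P\in\Min R}\overline{R/P}$. This product is module-finite over $R$, because a complete Noetherian local domain has module-finite integral closure \cite[Theorem 4.3.4]{SH}. Proposition \ref{nil} now shows that (1) is also equivalent to $N^2=(0)$.
\end{proof}

\end{document}
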